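\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathscr A_b}
\newcommand{\W}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title{Sharp decay rates for the damped wave equation with a confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast damped waves decay in a confining potential $V$ on $\R^d$. Turning points are known to prevent the Geometric Control Condition from giving exponential decay when $V$ is sub-quartic. We show that, for regular dampings satisfying this condition, the optimal resolvent bound is $(V/|\nabla V|)^{1/2}$, evaluated at the turning points. For $V=|x|^s$ with $s\ge2$, the optimal decay rate is therefore $t^{-s}$. The obstruction disappears exactly at exponential growth. In a polynomial range of times, we characterize resolvent growth by a classical damping time. We also prove that Prouff's dynamical condition characterizes uniform stability for sub-exponential potentials and a class of discontinuous dampings, which establishes his conjecture for this class. For slowly varying dampings we compute the best exponential rate.
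\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $d\ge1$. Let $V\in C^2(\R^d)$ be non-negative and tend to $+\infty$ at infinity, and let $b\in L^\infty(\R^d)$ be non-negative. We consider
\begin{equation}\label{eq}
\partial_t^2u+Pu+b(x)\partial_tu=0,\qquad P=V(x)-\tfrac12\Delta .
\end{equation}
Solutions are given by the contraction semigroup on $\dom P^{1/2}\oplus L^2$ generated by $\A=\left(\begin{smallmatrix}0&1\\-P&-b\end{smallmatrix}\right)$. Their energy is $\mathcal E(U_0,t)=\frac12\|e^{t\A}U_0\|^2$. The equation is \emph{uniformly stable} when $\|e^{t\A}\|$ decays exponentially. Otherwise, the decay of data in $\dom\A$ is governed by the growth of
\[
N(\lambda)=\|(\A-i\lambda)^{-1}\|,\qquad\lambda\to+\infty .
\]

On a compact manifold, uniform stability for continuous $b$ amounts to geometric control \cite{RT,BLR}. Burq and Joly \cite{BJ} extended the sufficiency to the Klein--Gordon equation on $\R^d$, for uniformly continuous dampings. Writing $\kappa_r$ for the normalized indicator function of the ball $B_r=B_r(0)$, the relevant condition is
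\begin{equation}\tag{UGCC}\label{ugcc}
\exists L,c>0:\quad\frac1L\int_0^L(b*\kappa_r)(x+t\nu)\,dt\ge c\qquad\text{for all }x\in\R^d,\ |\nu|=1,\ r>0 .
\end{equation}
The convolution can be dropped when $b$ is continuous.

Prouff \cite{Pr} showed that \eqref{ugcc} remains necessary in a confining potential, but is no longer sufficient. If $\nabla V=o(V^{3/4})$, uniform stability also requires the Turning Point Condition (TPC): for some $R$, the means of $b$ on the balls $B_{R/V(x)^{1/4}}(x)$ are bounded below at infinity. A uniformly continuous damping must then be bounded below outside a compact set. He proved that, for these potentials, the two conditions together are equivalent to
\begin{equation}\tag{DSC}\label{dsc}
\exists T,R>0:\quad\liminf_{\lambda\to+\infty}\ \inf_{p(\rho)=\lambda^2}\ \int_{-T}^{T}(b*\kappa_{R/\sqrt\lambda})\bigl(x^{t/\lambda}(\rho)\bigr)\,dt>0 .
\end{equation}
Here $(x^t(\rho),\xi^t(\rho))$ is the Hamiltonian flow of $p=V(x)+\frac12|\xi|^2$. He conjectured that they are sufficient, and proposed a quantity related to the optimal exponential rate.

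This leaves open what geometric control does give in a confining potential, even for the harmonic oscillator with a smooth periodic damping. It also leaves open what happens beyond quartic growth. We address both questions.

\subsection{Main results}
We call $b$ \emph{controlling} if $b\ge b_0\ge0$ for some uniformly continuous $b_0$ satisfying \eqref{ugcc}. We say that $b$ has \emph{order} $m>0$ if it is continuous and
\begin{equation}\label{order}
b(x)\le C_1\bigl(b(y)+|x-y|^m\bigr),\qquad x,y\in\R^d .
\end{equation}
H\"older functions of exponent $m$ have order $m$. Every non-negative $b\in W^{2,\infty}$ has order $2$, since $\sqrt b$ is Lipschitz. The condition $|\nabla b|\le Cb^{1-1/m}$, of the type used in \cite{BH,AL}, gives order $m$. A \emph{time scale} is a non-decreasing function $M:[1,\infty)\to[1,\infty)$ with $M(2\lambda)=O(M(\lambda))$.

\begin{theorem}[Resolvent growth under geometric control]\label{thm:gcc}
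Let $M$ be a time scale such that $M(\lambda)$ and $\lambda/M(\lambda)$ tend to infinity, the latter monotonically for large $\lambda$. Assume that
\begin{equation}\label{growth}
V/|\nabla V|\asymp M(\sqrt V)^2\quad\text{and}\quad\nabla^2V=o(|\nabla V|)\qquad\text{as }x\to\infty .
\end{equation}
\begin{enumerate}
\item If $b$ is controlling, then $N=O(M^2)$.
\item If moreover $b$ has order $m$ and $M=O(\lambda^{m/(m+2)})$, then $N=O(M)$.
\item If $b$ vanishes on balls $B_r(x_k)$, with $r>0$ fixed and $x_k\to\infty$, then $\limsup N/M>0$.
\end{enumerate}
\end{theorem}

When $V/|\nabla V|$ is bounded, turning points cost nothing.

\begin{theorem}[Steep potentials]\label{thm:steep}
Assume that, as $x\to\infty$,
\begin{equation}\label{steep}
\frac x{|x|}\cdot\nabla V\ge c\,(V+|\nabla V|),\qquad\nabla V=o(V^{3/2}),\qquad\nabla^2V=O(V^{1/2}|\nabla V|),
\end{equation}
with $c>0$. Then \eqref{eq} is uniformly stable for every controlling $b$. In particular, for uniformly continuous $b$, uniform stability is equivalent to \eqref{ugcc}.
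\end{theorem}

\begin{corollary}[Optimal rates]\label{cor}
Let $b$ be controlling and of order $m$.
\begin{enumerate}
\item Suppose $V=|x|^s$ for large $x$, with $s\ge1+2/m$. Then
\[
\mathcal E(U_0,t)^{1/2}\le Ct^{-s}\|U_0\|_{\dom\A},\qquad t\ge1 .
\]
If $b$ is periodic and vanishes on a ball, the exponent $s$ cannot be increased.
\item Suppose $V=e^{|x|^\alpha}$ for large $x$, with $\alpha>0$, and that $b$ is periodic and vanishes on a ball. Then \eqref{eq} is uniformly stable if and only if $\alpha\ge1$. For $\alpha<1$, the optimal resolvent bound is $(\log\lambda)^{(1-\alpha)/(2\alpha)}$.
\end{enumerate}
\end{corollary}

Thus every $W^{2,\infty}$ damping satisfying \eqref{ugcc} gives the rate $t^{-2}$ for the harmonic oscillator. The next results do not assume \eqref{ugcc} or \eqref{growth}.

\begin{definition}[Admissible time scale]\label{def:adm}
Set
\[
\Omega_\lambda(r)=\sup\bigl\{|V(x+y)-V(x)-\nabla V(x)\cdot y|:\ V(x)\le2\lambda^2,\ |y|\le r\bigr\}.
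\]
A time scale $M$ is \emph{admissible} if $\frac M\lambda\,\Omega_\lambda\bigl(K\sqrt{M/\lambda}\bigr)\to0$ as $\lambda\to+\infty$, for every $K>0$.
\end{definition}

The constant $1$ is admissible if $\nabla V=o(V^{3/4})$, which is the assumption of \cite{Pr}. It is also admissible if $|\nabla V|+|\nabla^2V|=o(V)$, which allows all powers $|x|^s$, and $e^{|x|^\alpha}$ for $\alpha<1$. For $V=|x|^s$ with $s\ge2$, every time scale $M=o(\lambda^{2/s})$ is admissible.

Let $\Sigma_\lambda=\{\lambda^2/2\le p\le2\lambda^2\}$, and define the \emph{damping time}
\[
T_b(\lambda)=\inf\Bigl\{T>0:\ \int_0^Tb\bigl(x^{t/\lambda}(\rho)\bigr)\,dt\ge1\ \text{ for all }\rho\in\Sigma_\lambda\Bigr\}.
\]

\begin{theorem}[Dynamical characterization of resolvent growth]\label{thm:time}
Let $b$ have order $m$, and let $M=o(\lambda^{m/(m+2)})$ be admissible. Then
\[
N=O(M)\quad\Longleftrightarrow\quad T_b=O(M).
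\]
\end{theorem}

For uniform stability, continuity of $b$ is not needed.

\begin{definition}[Plump damping]
The damping $b$ is \emph{plump} if for each $\eta>0$ there is $\delta>0$ with the following property. Every ball $B_r(x)$ with $r\le(1+V(x))^{-1/4}$, on which $b$ has mean at least $\eta$, contains a ball of radius $\delta r$ on which $b\ge\delta$ almost everywhere.
\end{definition}

When $1$ is admissible, examples include all dampings that are uniformly continuous for the metric $(1+V)^{1/4}|dx|$. These may oscillate at the very scale of (TPC). Indicator functions of sets satisfying an interior corkscrew condition up to this scale are also plump, even if their boundary is fractal.

\begin{theorem}[Characterization of uniform stability]\label{thm:dsc}
Assume that $1$ is admissible. For every non-negative $b\in L^\infty$, uniform stability implies \eqref{dsc}. If $b$ is plump, the converse holds.
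\end{theorem}

With \cite[Proposition 1.10]{Pr}, this proves \cite[Conjecture 1.11]{Pr} for plump dampings in every dimension. \emph{We do not prove the conjecture for arbitrary measurable dampings.} Its analogue on tori, due to Burq and G\'erard, is known for polygonal dampings \cite{BG} and for $H^{1/2}$ dampings \cite{JS} in dimension two. See also \cite{Ro} for higher-dimensional tori, and \cite{GK} for Schr\"odinger observability on $\R^d$.

Our last result is an analogue of Lebeau's formula \cite{Leb}. Set $D_b=-\sup\re\operatorname{spec}\A$ and
\[
\mathfrak c_b=\sup_{T>0}\ \liminf_{\lambda\to+\infty}\ \inf_{p(\rho)=\lambda^2}\ \frac1T\int_0^Tb\bigl(x^{t/\lambda}(\rho)\bigr)\,dt .
\]

\begin{theorem}[Best exponential rate]\label{thm:rate}
Assume that $1$ is admissible, that $b$ is continuous, and that for each $K$,
\begin{equation}\label{slow}
\sup\bigl\{|b(x+y)-b(x)|:\ V(x)\le2\lambda^2,\ |y|\le K/\sqrt\lambda\bigr\}\to0\qquad\text{as }\lambda\to+\infty .
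\end{equation}
Then $-t^{-1}\log\|e^{t\A}\|^2\to\min(2D_b,\mathfrak c_b)$ as $t\to+\infty$.
\end{theorem}

By superadditivity, the supremum defining $\mathfrak c_b$ is a limit as $T\to\infty$. Under \eqref{slow}, it is therefore the quantity proposed in \cite[Appendix B]{Pr}.

\subsection{The scales of the problem}
Here is the heuristic behind Theorem \ref{thm:gcc}. A particle released at rest on $\{V=\lambda^2\}$ needs a Hamiltonian time $|\nabla V|^{-1/2}$ to leave a ball of fixed size. For the wave equation this corresponds to the time $\lambda|\nabla V|^{-1/2}\asymp M(\lambda)$. After a few such times the trajectory is almost straight on segments of length $L$, so it meets the damping. During a time $T$, a wave packet can be kept within a distance $\ell=\sqrt{T/\lambda}$ of its trajectory. Admissibility means that $V$ is effectively affine across the packet. The restriction on $M$ involving $m$ controls $T\ell^m$, the error in \eqref{order} accumulated across the packet.

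\subsection{Strategy of proof and plan of the paper}
Section \ref{sec:tools} sets up a wave packet transform at scale $\ell$. This is a classical tool \cite{CF,KT}, and the same scale governs the sharp rates near thin undamped sets in \cite{BZu,LL}. Section \ref{sec:lower} builds quasimodes and gives a lower bound for $N$ that holds for all bounded dampings. Lower bounds by regularized averages of $b$ appear, for compact manifolds, in \cite{Le}.

Section \ref{sec:upper} proves Theorems \ref{thm:gcc} and \ref{thm:time}. Treating $\lambda bu$ as a source term squares the control time, as in \cite{AL}. We avoid this loss by following the squared modulus of the transform. Section \ref{sec:steep} treats steep potentials, where a virial identity shows that the mean force is negligible.

Section \ref{sec:rough} proves Theorem \ref{thm:dsc}. Seen from any classical trajectory, a quasimode is close to a free Schr\"odinger wave. Such a wave extends holomorphically in time, so it cannot vanish on a set of positive measure. Burq and Zhu \cite{BZ} used this uniqueness mechanism on tori. Section \ref{sec:rate} proves Theorem \ref{thm:rate}.

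\section{Wave packet toolbox and reduction to a stationary problem}\label{sec:tools}
Unlabelled norms of functions are $L^2$ norms. Inner products are linear in the first variable.

\subsection{Resolvent estimates}
Set $P_b(z)=P+z^2+zb$ and $n(\lambda)=\lambda\|P_b(i\lambda)^{-1}\|$. For large $\lambda$,
\begin{equation}\label{nN}
C^{-1}n(\lambda)\le N(\lambda)\le C(1+n(\lambda));
\end{equation}
see \cite[Lemma 4.6]{AL}. The same proof compares $\|(\A-z)^{-1}\|$ with $|z|\|P_b(z)^{-1}\|$ in any vertical strip, for large $|\im z|$. Complex conjugation handles negative frequencies.

The operator $\A$ has compact resolvent. If $b$ is bounded below by a positive constant on some ball, unique continuation excludes imaginary eigenvalues. By the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}, the growth bound $\lim t^{-1}\log\|e^{t\A}\|$ is the infimum of those $a$ for which the resolvent exists and is bounded on $\{\re z\ge a\}$. In the absence of imaginary eigenvalues, uniform stability is thus equivalent to $n=O(1)$. Since $C_c^\infty$ is a core for $P$, we take all quasimodes in $C_c^\infty$ when proving upper bounds.

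\subsection{Rescaling}\label{sec:scale}
Let $M$ be admissible and fix $C_0>0$. Put
\[
T=C_0M(\lambda),\qquad\tau=T/\lambda,\qquad\ell=\sqrt\tau,\qquad E=\tau\lambda^2=T\lambda .
\]
The unitary dilation by $\ell$ transforms $\tau P_b(i\lambda)$ into $H+iB$, where
\[
H=-\tfrac12\Delta+W,\qquad W(x)=\tau\bigl(V(\ell x)-\lambda^2\bigr),\qquad B(x)=Tb(\ell x).
\]
In particular $\|(H+iB)^{-1}\|=n(\lambda)/T$.

Let $\phi_t(\rho)=(x_t,\xi_t)$, with lower indices, be the flow of $\mathsf h=\frac12|\xi|^2+W$. For corresponding initial points we have $\ell x_t=x^{\tau t}$, and hence
\[
\int_0^1B(x_t)\,dt=\int_0^Tb(x^{t/\lambda})\,dt .
\]
The shell $\Sigma_\lambda$ becomes $\Sigma=\{-E/2\le\mathsf h\le E\}$, which lies over $\mathcal O=\{W\le E\}$.

Set $R_x(y)=W(x+y)-W(x)-\nabla W(x)\cdot y$. For every fixed $K$,
\begin{equation}\label{flat}
\sup_{x\in\mathcal O,\ |y|\le K}|R_x(y)|=o(1),\qquad\sup_{\mathcal O}|\nabla W|=o(E).
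\end{equation}
The first assertion is admissibility. Together with $W\ge-E$, it gives $K|\nabla W|\le2E+o(1)$ on $\mathcal O$. Since $K$ is arbitrary, the second follows.

\subsection{Wave packet transform}
For a window $g$, define
\[
\W_gu(x,\xi)=(2\pi)^{-d/2}\int u(x+y)\overline{g(y)}e^{-i\xi\cdot y}\,dy .
\]
We allow windows $g_x$ that depend on $x$. Plancherel's theorem gives
\begin{equation}\label{planch}
\int|\W_{g_x}u(x,\xi)|^2d\xi=\int|u(x+y)g_x(y)|^2dy .
\end{equation}
We use this repeatedly, together with the fact that $\phi_t$ preserves $\Sigma$ and Lebesgue measure.

\begin{lemma}[Energy localization]\label{lem:loc}
Fix $g\in C_c^\infty$ with $\|g\|=1$. If $\|u\|=1$ and $\|Hu\|=o(E)$, then $\|\W_gu\|_{L^2(\Sigma)}\to1$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_0(W/E)$, where $\chi_0$ is a smooth cutoff that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. By \eqref{flat}, $\nabla\chi=o(1)$ uniformly. Integration by parts gives
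\[
\tfrac E4\|\chi u\|^2\le\re\langle Hu,\chi^2u\rangle+\tfrac12\|u\nabla\chi\|^2=o(E).
\]
For large $\lambda$ and $x\notin\mathcal O$, \eqref{flat} implies that $\chi=1$ on $x+\operatorname{supp}g$. By \eqref{planch}, the region $x\notin\mathcal O$ is negligible.

For $x\in\mathcal O$, integration by parts gives
\begin{equation}\label{ident}
\W_g(Hu)=\mathsf h\,\W_gu+i\xi\cdot\W_{\nabla g}u-\tfrac12\W_{\Delta g}u+\W_{(W(x+\cdot)-W(x))g}u .
\end{equation}
Outside $\Sigma$, we have $|\mathsf h|\ge E/2$ and $|\xi|/|\mathsf h|\le CE^{-1/2}$. Dividing by $\mathsf h$ and using \eqref{flat} and \eqref{planch}, we find that $\W_gu=o(1)$ in $L^2((\mathcal O\times\R^d)\setminus\Sigma)$.
\end{proof}

\begin{lemma}[Transport]\label{lem:tr}
Let $g_t$ be a smooth family of compactly supported windows. Put $S(t,\rho)=\int_0^t(\frac12|\xi_s|^2-W(x_s))\,ds$ and $F(t,\rho)=e^{-iS}\W_{g_t}u(\phi_t\rho)$. Then
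\[
\partial_tF=e^{-iS}\bigl[i\W_{g_t}(Hu)+\W_{r_{t,x}}u\bigr](\phi_t\rho),\qquad r_{t,x}=\partial_tg_t-\tfrac i2\Delta g_t+iR_xg_t .
\]
\end{lemma}

\begin{proof}
We have $\nabla_x\W_gu=i\xi\W_gu-\W_{\nabla g}u$ and $\nabla_\xi\W_gu=-i\W_{yg}u$. Hence \eqref{ident} reads
\[
\W_g(Hu)=\bigl(-i\xi\cdot\nabla_x+i\nabla W\cdot\nabla_\xi+W-\tfrac12|\xi|^2\bigr)\W_gu+\W_{(-\frac12\Delta+R_x)g}u .
\]
The result follows from the chain rule, since $\W_g$ is antilinear in $g$.
\end{proof}

\section{Construction of quasimodes}\label{sec:lower}

\begin{proposition}[Lower bound for the resolvent]\label{prop:lower}
There is $c_d>0$, depending only on $d$, with the following property. Let $0\le b\in L^\infty$, and let $T,\ell$ be as in Subsection \ref{sec:scale}. For all large $\lambda$ and all $\rho\in\Sigma_\lambda$,
\[
\sup_{\lambda/2\le\mu\le2\lambda}n(\mu)\ge\frac{c_dT}{1+I},\qquad I=\int_0^T(b*\kappa_\ell)\bigl(x^{t/\lambda}(\rho)\bigr)\,dt .
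\]
\end{proposition}

\begin{proof}
Work in the rescaled variables. Fix $L^2$-normalized $g\in C_c^\infty(B_1)$ and $a\in C_c^\infty((0,1))$. Set
\[
\psi(t,x)=e^{iS(t,\rho)+i\xi_t\cdot(x-x_t)}g(x-x_t).
\]
Applying $i\partial_t-H$ to $\psi$ replaces $g$ by $\frac12\Delta g-R_{x_t}g$. By \eqref{flat} and $|\xi_t|^2\le4E$,
\begin{equation}\label{packet}
\|(i\partial_t-H)\psi(t)\|\le C,\qquad\|(H-\mathsf h(\rho))\psi(t)\|=o(E).
\end{equation}
Also $\int_0^1\|\sqrt B\psi(t)\|^2dt\le CI$. Define $w_\sigma=\int a(t)\psi(t)e^{it\sigma}dt$. Plancherel's theorem in $t$ gives $\int\|w_\sigma\|^2d\sigma=2\pi$, and
\[
\int\bigl(\|(H-\sigma)w_\sigma\|^2+\|\sqrt Bw_\sigma\|^2\bigr)d\sigma\le C(1+I),\qquad
\int|\sigma-\mathsf h(\rho)|^2\|w_\sigma\|^2d\sigma=o(E^2).
\]
So there are $\sigma$ with $|\sigma-\mathsf h(\rho)|\le E/4$ and a unit vector $w$ such that
\[
\|(H-\sigma)w\|^2+\|\sqrt Bw\|^2\le C(1+I).
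\]
The number $\mu=\lambda\sqrt{1+\sigma/E}$ lies in $[\lambda/2,2\lambda]$. In the original variables,
\begin{equation}\label{qm}
\tau^2\|(P-\mu^2)w\|^2+T\|\sqrt bw\|^2\le C(1+I).
\end{equation}

We may assume that $Q=P_b(i\mu)^{-1}$ exists. Taking the imaginary part of $\langle P_b(i\mu)^*v,v\rangle$ with $v=Q^*f$ gives $\mu\|\sqrt bQ^*\|^2\le\|Q\|$. Since $w=Q(P-\mu^2)w+i\mu Qbw$, we obtain
\[
1\le\frac{n(\mu)}\mu\|(P-\mu^2)w\|+\sqrt{n(\mu)}\,\|\sqrt bw\| .
\]
(Necessary conditions of this type are studied in \cite{CPSST}.) By \eqref{qm},
\[
1\le C\sqrt{1+I}\,\bigl(n(\mu)/T+\sqrt{n(\mu)/T}\bigr).
\]
All constants depend only on $g$ and $a$, and the result follows.
\end{proof}

\section{Resolvent growth: Proof of Theorems \ref{thm:gcc} and \ref{thm:time}}\label{sec:upper}

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
Let $M,T,\ell$ be as in Subsection \ref{sec:scale}.
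\begin{enumerate}
\item Suppose that $b$ has order $m$, that $T\ell^m$ is bounded, and that for every $A>0$,
\[
\liminf_{\lambda\to\infty}\inf_{\Sigma_\lambda}\int_0^T(b-A\ell^m)_+(x^{t/\lambda})\,dt>0 .
\]
Then $N=O(M)$.
\item Suppose that $\ell\to0$, and that $b\ge b_0\ge0$ with $b_0$ uniformly continuous and
\begin{equation}\label{mean}
\liminf_{\lambda\to\infty}\inf_{\Sigma_\lambda}\frac1T\int_0^Tb_0(x^{t/\lambda})\,dt>0 .
\end{equation}
Then $N=O(M^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If the conclusion fails, then along a sequence $\lambda\to\infty$ there are unit vectors $u$ with $(H+iB)u=o(1)$ in $L^2$. Taking imaginary parts gives $\|\sqrt Bu\|=o(1)$. Moreover $\|Hu\|=O(T)=o(E)$.

Choose $K$ large and $g\in C_c^\infty(B_K)$ with $\|g\|=1$ and $\|\Delta g\|\le\frac12$. Put $A=C_1(2K)^m$ and $B^*(x)=\sup_{|y|\le K}B(x+y)$. By \eqref{order},
\begin{equation}\label{compare}
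B^*(x)\le C_1B(x+y)+AT\ell^m,\qquad|y|\le K .
\end{equation}
Apply Cauchy--Schwarz in $\xi$, then \eqref{planch}, then Cauchy--Schwarz in $x$. This gives
\begin{equation}\label{cross}
\begin{split}
\int|\W_gu|\,|\W_g(Bu)|\,d\rho
&\le\Bigl(\iint B^*(x)|u(x+y)g(y)|^2dx\,dy\Bigr)^{1/2}\|\sqrt Bu\|\\
&\le\bigl(C_1\|\sqrt Bu\|^2+AT\ell^m\bigr)^{1/2}\|\sqrt Bu\|=o(1).
\end{split}
\end{equation}
Take $g_t=g$ in Lemma \ref{lem:tr}. From \eqref{flat}, \eqref{planch} and \eqref{cross},
\[
\int_\Sigma\int_0^1\bigl|\partial_t|F|^2\bigr|\,dt\,d\rho\le\|\Delta g\|+o(1).
\]
Lemma \ref{lem:loc} now gives
\begin{equation}\label{min}
\int_\Sigma\min_{0\le t\le1}|F(t,\rho)|^2d\rho\ge\tfrac12-o(1).
\end{equation}

Let $\beta=(B-AT\ell^m)_+$. By assumption, $\int_0^1\beta(x_t)\,dt\ge c>0$ on $\Sigma$. By \eqref{compare}, $\beta(x)\le C_1B(x+y)$ for $|y|\le K$. Therefore
\[
c\int_\Sigma\min_t|F|^2d\rho\le\int_0^1\int_\Sigma\beta(x_t)|F|^2d\rho\,dt\le C_1\|\sqrt Bu\|^2=o(1),
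\]
which contradicts \eqref{min}.

(2) If the conclusion fails, we may take $(H+iB)u=o(1/T)$. Then $\|\sqrt Bu\|^2=o(1/T)$, so $\|Bu\|=o(1)$. The left side of \eqref{cross} again tends to zero, and \eqref{min} holds. Take $\beta(x)=(b_0(\ell x)-\eps)_+$, with $\eps>0$ smaller than the lower limit in \eqref{mean}. For large $\lambda$ and $|y|\le K$, we have $\beta(x)\le b(\ell(x+y))$. The same contradiction follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
For each $C_0$, the assumption on $M$ gives $T\ell^m\to0$. If $T_b<C_0M$ for large $\lambda$, the integral in Proposition \ref{prop:upper}(1) is at least $1-AT\ell^m$. Hence $N=O(M)$.

Conversely, assume $N=O(M)$, and suppose that $T_b(\lambda)>C_0M(\lambda)$ for arbitrarily large $\lambda$. For such $\lambda$, some trajectory in $\Sigma_\lambda$ has $\int_0^Tb(x^{t/\lambda})\,dt<1$. Since $b*\kappa_\ell\le C_1(b+\ell^m)$, Proposition \ref{prop:lower} applies with $I\le2C_1$. It gives
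\[
c_dC_0M(\lambda)\le C(1+2C_1)M(2\lambda),
\]
with $C$ independent of $C_0$. This is impossible for large $C_0$.
\end{proof}

\subsection{Classical dynamics near turning points}

\begin{lemma}\label{lem:dyn}
Under the assumptions of Theorem \ref{thm:gcc}, $M$ is admissible. If $b_0\ge0$ is uniformly continuous and satisfies \eqref{ugcc}, then \eqref{mean} holds for some $C_0$.
\end{lemma}

\begin{proof}
Let $q(\lambda)=\lambda/M(\lambda)$, so that $|\nabla V|\asymp q(\sqrt V)^2$ and $q(2\lambda)\le2q(\lambda)$. By \eqref{growth}, the gradient of $\log|\nabla V|$ tends to zero at infinity. On any fixed-distance neighborhood of $\{V\le2\lambda^2\}$, for large $\lambda$, we therefore have
\begin{equation}\label{force}
|\nabla V|\le C_2q^2,\qquad|\nabla^2V|=o(q^2),\qquad q=q(\lambda).
\end{equation}
Thus $q^{-1}\Omega_\lambda(Kq^{-1/2})\to0$, which is admissibility.

Take $L,c$ from \eqref{ugcc}. Choose $\eps\in(0,L]$ such that $b_0$ varies by at most $c/2$ over distances at most $\eps$. Choose $A$ with $C_2L^2/A^2\le\eps$.

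We first show that, for some fixed $C_3$, every trajectory in $\Sigma_\lambda$ reaches the speed $3Aq$ at a time $t_0\in[0,C_3/q]$. Otherwise it stays within distance $3AC_3$ of $x^0$ during this interval. Since $q=o(\lambda)$, we also have $V(x^0)\ge\lambda^2/4$. Hence $|\nabla V(x^0)|\ge c_2q^2$, and \eqref{force} gives $\nabla V(x^t)=\nabla V(x^0)+o(q^2)$. Newton's equation then yields
\[
6Aq\ge|\xi^{C_3/q}-\xi^0|\ge c_2C_3q/2,
\]
which is false for $C_3>12A/c_2$.

Set $\theta=A/(C_2q)$. By \eqref{force}, $|\xi^t|\ge Aq$ on $[t_0,t_0+2\theta]$. For $t\in[t_0,t_0+\theta]$, consider the interval $[t,t+L/|\xi^t|]$, whose length is at most $\theta$. On it, the trajectory stays within $C_2L^2/A^2\le\eps$ of the uniform motion along its tangent segment, which has length $L$. So $b_0$ has mean at least $c/2$ along this piece of trajectory. Consecutive intervals of this kind cover $[t_0,t_0+\theta]$, whence
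\[
\int_{t_0}^{t_0+2\theta}b_0(x^t)\,dt\ge c\theta/2 .
\]
This proves \eqref{mean} with $C_0=C_3+2A/C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gcc}]
We have $\ell\to0$. Assertion (1) follows from Lemma \ref{lem:dyn} and Proposition \ref{prop:upper}(2). For (2), $T\ell^m$ is bounded, and \eqref{mean} bounds the integral in Proposition \ref{prop:upper}(1) below by $T(c-A\ell^m)$.

For (3), take $\lambda^2=V(x_k)$ and $\rho=(x_k,0)$. By \eqref{force}, $|x^t-x_k|\le C_2C_0^2/2$ for $0\le t\le\tau$. Choose $C_0$ so that this is at most $r/2$. Then $I=0$ in Proposition \ref{prop:lower} for large $k$, and the result follows from \eqref{nN}.
\end{proof}

\section{Steep potentials: Proof of Theorem \ref{thm:steep}}\label{sec:steep}

The necessity of \eqref{ugcc} is \cite[Proposition 1.2]{Pr}. Suppose that $b$ is controlling and that uniform stability fails. Then, along a sequence $\lambda\to\infty$, there are $u\in C_c^\infty$ with
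\[
\|u\|=1,\qquad\|\sqrt bu\|=o(1),\qquad f:=(P-\lambda^2)u=o_{L^2}(\lambda).
\]
In particular $\|\nabla u\|=O(\lambda)$. Put $h=1/\lambda$ and $\omega=1+|\nabla V|$.

\begin{lemma}[The mean force vanishes]\label{lem:vir}
We have $h^2\int(V+\omega)|u|^2\to0$.
\end{lemma}

\begin{proof}
Let $X=x/\sqrt{R^2+|x|^2}$. Integration by parts gives
\begin{multline*}
\re\bigl\langle f,X\cdot\nabla u+\tfrac12(\dv X)u\bigr\rangle\\
=\tfrac12\re\sum_{j,k}\int\partial_jX_k\,\partial_ju\,\partial_k\bar u-\tfrac18\int(\Delta\dv X)|u|^2-\tfrac12\int(X\cdot\nabla V)|u|^2 .
\end{multline*}
Fix $R$ large. Then $|\nabla X|\le C/R$, and $X\cdot\nabla V\ge c'(V+\omega)$ outside $B_R$, with $c'$ independent of $R$. Inside $B_R$ the coefficients are bounded. Hence $\limsup h^2\int(V+\omega)|u|^2\le C/R$, and we let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steep}]
\emph{Localization.} On $\{V\le3\lambda^2\}$, \eqref{steep} gives $\omega=o(\lambda^3)$ and $|\nabla^2V|\le C\lambda\omega$. For fixed $K$ and large $\lambda$, the $Kh$-neighborhood of $\{V\le2\lambda^2\}$ thus lies in $\{V\le3\lambda^2\}$, and
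\begin{equation}\label{omega}
\omega(x)\asymp\omega(y)\qquad\text{if }V(y)\le2\lambda^2\text{ and }|x-y|\le Kh .
\end{equation}
Let $\chi=\chi_0(V/\lambda^2)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|\nabla\chi|\le Ch^2\omega$ and $|\Delta\chi|\le Ch\omega$. By Lemma \ref{lem:vir}, $w=\chi u$ satisfies $\|w-u\|\to0$. Moreover,
\begin{equation}\label{free}
(-\tfrac12\Delta-\lambda^2)w=\chi f-Vw-\dv(u\nabla\chi)+\tfrac12u\Delta\chi .
\end{equation}
On $\operatorname{supp}\chi$ we have $h^2V\le2$ and $h^3\omega\le C$. So Lemma \ref{lem:vir} shows that $h^2Vw$, $hu\nabla\chi$ and $h^2u\Delta\chi$ tend to zero in $L^2$. Taking the Fourier transform of \eqref{free}, we get
\begin{equation}\label{sphere}
\|\chi_1(hD)w\|\to0
\end{equation}
for every bounded $\chi_1$ that vanishes near $\{|\xi|=\sqrt2\}$.

\emph{Escape function.} By mollifying $(b_0-\eps)_+$ for small $\eps$, we find $\beta$ with bounded derivatives of all orders, satisfying $0\le\beta\le b$ and \eqref{ugcc} with constants $L,c$. Take $\chi_2\in C_c^\infty$ equal to $1$ on $\mathcal C=\{1\le|\xi|\le2\}$, and set
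\[
a_0(x,\xi)=\chi_2(\xi)\int_0^L(1-s/L)\beta(x+s\xi)\,ds .
\]
For $\xi\in\mathcal C$,
\[
\xi\cdot\nabla_xa_0+\beta=\frac1L\int_0^L\beta(x+s\xi)\,ds\ge c/2 .
\]
Convolve $a_0$ in $\xi$ with a real Schwartz approximate identity whose Fourier transform has compact support. This gives a real symbol $a$, Schwartz in $\xi$ uniformly in $x$, with
\begin{equation}\label{escape}
\xi\cdot\nabla_xa+\beta\ge c/4\qquad\text{for }\xi\in\mathcal C .
\end{equation}
Let $A=\Op_h(a)$ be its Weyl quantization, which is bounded and self-adjoint. Its kernel is $O(h^{-d})$, has gradient $O(h^{-d-1})$, and is supported in $\{|x-y|\le Kh\}$ for some $K$.

\emph{Commutator.} Since $[-\frac12\Delta,A]=-ih^{-1}\Op_h(\xi\cdot\nabla_xa)$,
\[
|\langle\Op_h(\xi\cdot\nabla_xa)w,w\rangle|=2h\,|\im\langle(-\tfrac12\Delta-\lambda^2)w,Aw\rangle| .
\]
Insert \eqref{free}. The term $\chi f$ contributes $o(1)$. The term $Vw$ gives the commutator $[V,A]$, whose kernel contains the factor $V(x)-V(y)=O(h\omega)$. In the divergence term we integrate by parts. By \eqref{omega} and Schur's test, each of the last three terms of \eqref{free} contributes at most $Ch^2\int\omega|u|^2=o(1)$.

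It follows that $\langle\Op_h(\xi\cdot\nabla_xa+\beta)w,w\rangle\to0$. Choose a smooth real $\chi_1$ as in \eqref{sphere}, equal to $1$ outside $\mathcal C$. By \eqref{escape}, $\xi\cdot\nabla_xa+\beta+C\chi_1^2\ge c/4$ everywhere for large $C$. G\aa rding's inequality \cite{Zw} and \eqref{sphere} give $\|w\|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $V=|x|^s$, Theorem \ref{thm:gcc} applies with $M=\lambda^{1/s}$, and $1/s\le m/(m+2)$ means $s\ge1+2/m$. There is no imaginary spectrum. By \cite[Theorem 2.4]{BT}, for each $\gamma>0$ the bound $N=O(\lambda^{1/\gamma})$ is equivalent to $\|e^{t\A}\A^{-1}\|=O(t^{-\gamma})$. This proves (1).

For $V=e^{|x|^\alpha}$, we have $V/|\nabla V|=|x|^{1-\alpha}/\alpha$. Apply Theorem \ref{thm:steep} if $\alpha\ge1$, and Theorem \ref{thm:gcc} with $M=(1+\log\lambda)^{(1-\alpha)/(2\alpha)}$ if $\alpha<1$.
\end{proof}

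\section{Discontinuous dampings: Proof of Theorem \ref{thm:dsc}}\label{sec:rough}

\subsection{A uniqueness lemma}
Let $(e_j)_{j\ge1}$ be the Hermite basis of $L^2(\R^d)$, ordered by degree. Let $\mathcal K\subset\mathscr S'$ be the Hilbert space with norm $\|w\|_{\mathcal K}^2=\sum_jj^{-2}|\langle w,e_j\rangle|^2$. Write $g^y=g(\cdot-y)$.

\begin{lemma}\label{lem:uniq}
Fix $g\in C_c^\infty$ and $K,c,\eps>0$. For $w\in\mathcal K$, set $U_w(t,y)=\langle w,e^{-it\Delta/2}g^y\rangle$. There is $C$ such that
\[
|\langle w,g\rangle|^2\le C\int_G|U_w|^2dt\,dy+\eps\|w\|_{\mathcal K}^2
\]
for all $w\in\mathcal K$ and all measurable $G\subset[0,1]\times B_K$ with $|G|\ge c$.
\end{lemma}

\begin{proof}
Otherwise there are $w_k$ and $G_k$ with
\[
\|w_k\|_{\mathcal K}=1,\qquad|\langle w_k,g\rangle|^2\ge\eps,\qquad\int_{G_k}|U_{w_k}|^2\to0 .
\]
Pass to a weak limit $w$, so that $\langle w,g\rangle\ne0$. On $[0,1]\times B_K$, the functions $U_{w_k}$ converge pointwise and boundedly to $U_w$. Hence $\int_{G_k}|U_w|^2\to0$. Since $|G_k|\ge c$, the function $U_w$ vanishes on a set of positive measure.

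For each $y$, the function $\Psi(\zeta,y)=\langle w,e^{\bar\zeta\Delta/2}g^y\rangle$ is holomorphic in $\{\re\zeta>0\}$ and continuous up to the boundary. It satisfies $\Psi(it,y)=U_w(t,y)$. By Fubini's theorem and the Riesz--Privalov boundary uniqueness theorem, $\Psi(\cdot,y)\equiv0$ for a set of $y$ of positive measure. For $\re\zeta>0$, $\Psi(\zeta,\cdot)$ is real-analytic, so it vanishes identically. Letting $\zeta\to0$ gives $\langle w,g\rangle=0$, a contradiction.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Necessity]
Suppose that \eqref{dsc} fails, and fix any $T>0$. Apply its negation with parameters $T$ and $R=\sqrt T$. We obtain arbitrarily large $\lambda$ and trajectories for which $I\le1$ in Proposition \ref{prop:lower}, with $M=1$. Thus $\limsup n\ge c_dT/2$. Since $T$ is arbitrary, $n$ is unbounded at infinity.
\end{proof}

\begin{proof}[Sufficiency]
Assume that $b$ is plump and satisfies \eqref{dsc} with time $T_0$. Rescale with $M=1$ and $T=3T_0$. If $\rho\in\Sigma_\lambda$ has energy $\mu^2$, then $2T_0/\mu\le T/\lambda$. Shifting time in \eqref{dsc}, we find $K,c>0$ such that, for large $\lambda$,
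\begin{equation}\label{tube}
\int_0^1\int_{B_K}B(x_t+y)\,dy\,dt\ge c\qquad\text{on }\Sigma .
\end{equation}

As $B$ is bounded, the inner integral is at least $c/2$ on a set of times whose measure is bounded below. Cover $B_K(x_t)$ by a fixed number of balls of radius $r=\min(1,(2T)^{-1/2})$, with centers in $B_K(x_t)$. By \eqref{flat}, $1+V\le4\lambda^2$ at their centers in the original variables, so plumpness applies to them. At each of the times above, one of these balls has mean bounded below. Consequently there are $\delta,c'>0$, independent of $\lambda$ and $\rho$, such that the sets
\[
Z=\{z:\ B\ge\delta\text{ a.e.\ on }B_\delta(z)\},\qquad
G_\rho=\{(t,y)\in[0,1]\times B_{K+1}:\ x_t+y\in Z\}
\]
satisfy $|G_\rho|\ge c'$ for all $\rho\in\Sigma$. The set $Z$ is closed and nonempty. In particular $\A$ has no imaginary eigenvalue.

Suppose that uniform stability fails. Then there are unit vectors $u$, along a sequence $\lambda\to\infty$, with $\|\sqrt Bu\|=o(1)$ and $\|Hu\|=o(1)$. Fix a normalized $g\in C_c^\infty(B_\delta)$. By \eqref{planch} and the definition of $Z$,
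\begin{equation}\label{small}
\int_\Sigma\int_{G_\rho}|\W_{g^y}u(\phi_t\rho)|^2dt\,dy\,d\rho\le\frac{|B_{K+1}|}\delta\|\sqrt Bu\|^2=o(1).
\end{equation}

For fixed $(t,y)$, apply Lemma \ref{lem:tr} on $0\le s\le t$ to the windows
\[
g_s=\vartheta(\cdot/K')\,e^{i(s-t)\Delta/2}g^y,
\]
where $\vartheta\in C_c^\infty$ equals $1$ near $0$. For fixed $K'$, the terms containing $Hu$ and $R_x$ tend to zero in $L^2(\Sigma)$. The errors caused by $\vartheta$ tend to zero as $K'\to\infty$, uniformly in $\lambda,s,t,y$. Therefore
\begin{equation}\label{approx}
\bigl\|\,|\W_{g^y}u\circ\phi_t|-|\W_{e^{-it\Delta/2}g^y}u|\,\bigr\|_{L^2(\Sigma)}\to0,
\end{equation}
uniformly for $(t,y)\in[0,1]\times B_{K+1}$.

For $\rho=(x,\xi)$, set $w_\rho(z)=(2\pi)^{-d/2}u(x+z)e^{-i\xi\cdot z}$, so that $\W_ku(\rho)=\langle w_\rho,k\rangle$. By \eqref{planch},
\[
\int\|w_\rho\|_{\mathcal K}^2d\rho=\sum_jj^{-2}\le2 .
\]
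Apply Lemma \ref{lem:uniq} to $w_\rho$ and $G_\rho$ with $\eps=\frac14$, and integrate over $\Sigma$. By \eqref{small} and \eqref{approx}, $\|\W_gu\|_{L^2(\Sigma)}^2\le\frac12+o(1)$. This contradicts Lemma \ref{lem:loc}.
\end{proof}

\section{The exponential rate: Proof of Theorem \ref{thm:rate}}\label{sec:rate}

Write $\mathfrak c=\mathfrak c_b$. Cutting trajectories into intervals of fixed length, we see that for each $\eps>0$ there is $C_\eps$ such that, for large $\lambda$,
\begin{equation}\label{super}
\int_s^tb(x^{s'/\lambda})\,ds'\ge(\mathfrak c-\eps)(t-s)-C_\eps\qquad\text{on }\Sigma_\lambda,\text{ for all }s\le t .
\end{equation}
We rescale with $M=1$ and a fixed large $T$. For bounded $\gamma$, the operator $\tau P_b(-\gamma+i\lambda)$ becomes $H+iB_{(\gamma)}$ up to an operator of norm $o(1)$, where $B_{(\gamma)}=B-2\gamma T$. By the Gearhart--Pr\"uss theorem, it is enough to prove the following two lemmas.

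\begin{lemma}
If $2\gamma_0<\mathfrak c$, then $\lambda\|P_b(-\gamma+i\lambda)^{-1}\|$ is bounded for large $\lambda$, uniformly in $\gamma\in[-1,\gamma_0]$.
\end{lemma}

\begin{proof}
By \eqref{super}, we can fix $T$ such that $\exp\int_0^1B_{(\gamma)}(x_t)\,dt\ge2$ on $\Sigma$. If the lemma fails, there are unit vectors with $(H+iB_{(\gamma)})u=o(1)$. Take a fixed normalized window $g\in C_c^\infty$. Lemma \ref{lem:tr}, \eqref{planch} and \eqref{slow} give
\[
\|\partial_tF-B_{(\gamma)}(x_t)F\|_{L^2(\Sigma)}\le\tfrac12\|\Delta g\|+o(1).
\]
Integrating and using Lemma \ref{lem:loc}, we get $1\ge\|F(1)\|_{L^2(\Sigma)}\ge2-e^{CT}\|\Delta g\|-o(1)$. This is false if $\|\Delta g\|$ is small enough.
\end{proof}

\begin{lemma}
The quantity $\lambda\|P_b(-\mathfrak c/2+i\lambda)^{-1}\|$ is unbounded as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and write $\tilde B=B-\mathfrak cT$. For every $T$ there are arbitrarily large $\lambda$ and trajectories in $\{\mathsf h=0\}$ with $\int_0^1\tilde B(x_t)\,dt\le\eps T/2$. Apply \eqref{super}, with $\eps/4$ in place of $\eps$, to both $[0,tT]$ and $[tT,T]$. For large $T$, the function $\Phi(t)=\int_0^t\tilde B(x_s)\,ds$ then satisfies $|\Phi|\le\eps T$ on $[0,1]$.

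Take $\chi\in C_c^\infty((0,1))$ equal to $1$ on $[\frac14,\frac34]$, and set
\[
a(t)=\chi(t)\exp\bigl(\Phi(t)-12\eps T|t-\tfrac12|\bigr).
\]
For $\eps T\ge1$, we have $\|a\|\ge ce^{-\eps T}(\eps T)^{-1/2}$ and $|a'-\tilde B(x_t)a|\le12\eps T|a|+Ce^{-2\eps T}$. Let $\psi$ be the packet of Section \ref{sec:lower}. By \eqref{packet} and \eqref{slow},
\[
\|(i\partial_t-H-i\tilde B)(a\psi)\|_{L^2_{t,x}}\le C\eps T\|a\psi\|_{L^2_{t,x}},\qquad
\|\partial_t(a\psi)\|_{L^2_{t,x}}=o(E).
\]
Taking the Fourier transform in $t$, as in Section \ref{sec:lower}, gives $\sigma=o(E)$ and a unit vector $w$ with $\|(H+i\tilde B-\sigma)w\|\le C\eps T$. Put $\mu=\lambda\sqrt{1+\sigma/E}$, so that $\mu/\lambda\to1$. In the original variables,
\[
\|P_b(-\mathfrak c/2+i\mu)w\|\le(C\eps+o(1))\mu .
\]
Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
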